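\documentclass[aps,twocolumn,notitlepage,prb]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\newcommand{\na}{\mathbf{n}_a}
\newcommand{\nb}{\mathbf{n}_b}
\newcommand{\us}{\,\mu\mathrm{s}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Exact Cancellation of Ramsey Envelope Modulation in NV Diamond Magnetometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramsey magnetometry with $^{15}$N nitrogen-vacancy (NV) centers loses contrast when the bias field is tilted from the NV axis, because the electronic spin becomes entangled with the nitrogen nucleus. Known remedies reduce this envelope modulation without eliminating it, or rely on slow nuclear gates. Here, we prove that two ideal microwave $\pi$ pulses cancel it exactly while preserving the DC signal. The result holds for any nuclear state and any pair of conditional nuclear fields, in both the single- and double-quantum bases. Below 200\,G the pulses add less than $0.7\us$ to the sequence. We show that one pulse is generically insufficient, and derive a lower bound on the sensing time lost by any microwave control of the two sensing levels that disentangles the nucleus. The sequence is within a factor $\pi/2$ of this bound where single-quantum modulation is deepest. In a representative case, the calculated sensitivity penalty falls from 29\% to 1.4\%.
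\end{abstract}

\maketitle

\section{Introduction}

Nitrogen-vacancy (NV) ensembles in diamond are sensitive probes of static magnetic fields, and Ramsey interferometry is among the best ways to operate them \cite{Barry2020,Hart2021}. Enrichment with $^{15}$N leaves only two hyperfine lines per electronic transition, which simplifies spin control. Many applications, including vector magnetometry \cite{Schloss2018}, also require a bias field that is tilted from the NV axis.

Oon \textit{et al.}~\cite{Oon2022} showed that these two choices conflict. In a tilted field, the $^{15}$N spin precesses about an axis that depends on the electronic state. The Ramsey fringes then collapse and revive, an effect they named electron Ramsey envelope modulation (EREEM) by analogy with its spin echo counterpart \cite{Rowan1965}. They proposed two remedies. The first is to adjust the bias field or the evolution time, which the application may not permit. The second is to use a double-quantum (DQ) coherence \cite{Fang2013,Mamin2014} in place of a single-quantum (SQ) one. This suppression is approximate, and their calculations show that it deteriorates above a few hundred gauss.

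The same dependence of the nuclear axis on the electronic state allows the nucleus to be steered with microwaves alone \cite{Khaneja2007,Hodges2008,Aiello2015}. Timings at which a decoupling sequence leaves a nucleus unentangled are also known \cite{Taminiau2012,Takou2023}, but such sequences are balanced and have no DC response. The closest work to ours is that of Sailer \textit{et al.}~\cite{Sailer2026}, who refocused the $^{15}$N coupling of a misaligned NV center in a two-qubit gate experiment. They built a nuclear $\pi$ rotation from two numerically optimized microwave pulses, with a design fidelity of 0.98 and a duration of 1.9 or $2.8\us$. Placed at the middle of a Ramsey sequence, such a gate would also suppress EREEM. Its duration, however, is set by the slow nuclear precession in $m_s=0$, and is comparable to the sensing time itself.

In this paper, we show that EREEM can be canceled exactly at a cost set by the much shorter hyperfine period. We use indirect nuclear control, but ask only that the nucleus undergo the \emph{same} rotation in both arms of the interferometer, whatever that rotation is. First, we state the model for a general bias field. We then prove that two $\pi$ pulses always suffice, and give limits on the number of pulses and the time required. Finally, we evaluate the effect on SQ and DQ magnetometry. The work is theoretical, and all numerical values are direct evaluations of the formulas given. Complete derivations are in the Supplementary Material.

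\section{Envelope Modulation at a General Bias Field}
\label{sec:model}

The $^{15}$NV ground state Hamiltonian, with $\hbar=1$, is
\begin{equation}
H_\text{gs}=D\hat S_z^2-\gamma_e\vec B\cdot\vec S-\gamma_n\vec B\cdot\vec I+\vec S\cdot\mathbf A\cdot\vec I .
\end{equation}
Let $\ket m$ denote the eigenstates of the first two terms. When their spacings are large compared with the hyperfine coupling, the nucleus evolves under $\vec h_m\cdot\vec I$, where $\vec h_m=\mathbf A\bra m\vec S\ket m-\gamma_n\vec B$ \cite{Qiu2021}. In the low-field regime of Ref.~\cite{Oon2022}, $B\le200$\,G, this becomes
\begin{equation}
\label{eq:lowfield}
\vec h_m=-\gamma_nB_x(1-2\kappa+3\kappa m^2)\,\hat x+(mA_\parallel-\gamma_nB_z)\,\hat z ,
\end{equation}
with $\kappa=8.26$, $A_\parallel=2\pi\times3.03$\,MHz and $\gamma_n=-2\pi\times431.6$\,Hz/G. We use Eq.~\eqref{eq:lowfield} only for numerical estimates. Our main results hold for arbitrary vectors $\vec h_m$.

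Sensing uses two levels $a$ and $b$, with projectors $P_a$ and $P_b$. In the frame resonant with the center of their hyperfine multiplet,
\begin{equation}
\label{eq:H}
H=P_a\otimes\vec h_a\cdot\vec I+P_b\otimes\vec h_b\cdot\vec I+\tfrac12\delta Z ,
\end{equation}
where $Z=P_a-P_b$ and $\delta$ is the Zeeman shift to be measured. We write $\vec h_j=\omega_j\hat n_j$ and label the levels so that $\omega_a\le\omega_b$. The angle between $\hat n_a$ and $\hat n_b$ is $\Phi$, and
\begin{equation}
\begin{gathered}
c=\cos\Phi,\qquad r=\omega_a/\omega_b,\\
T_b=2\pi/\omega_b,\qquad \Delta=|\vec h_a-\vec h_b| .
\end{gathered}
\end{equation}
We assume $\omega_a>0$ and $0<\Phi<\pi$, since otherwise there is no envelope modulation. Microwave pulses act only on the electron, and are treated as instantaneous unless stated otherwise.

After the first $\pi/2$ pulse, arm 1 of the interferometer starts in $a$ and arm 2 in $b$. Each $\pi$ pulse exchanges the levels. Let $U_1$ and $U_2$ be the nuclear propagators along the two arms, and let $\tau$ be the time that arm 1 spends in $a$ minus the time it spends in $b$. For a nuclear state $\rho_n$ and readout phase $\varphi$, the signal is
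\begin{equation}
\label{eq:signal}
\mathcal S=\mathrm{Re}\left[e^{i(\varphi-\delta\tau)}\Tr\big(\rho_nU_2^\dagger U_1\big)\right].
\end{equation}
A conventional Ramsey sequence has $U_1=V_a(\tau)$ and $U_2=V_b(\tau)$, where $V_j(t)=e^{-it\vec h_j\cdot\vec I}$. For an unpolarized nucleus the trace is then
\begin{equation}
\cos\frac{\omega_a\tau}2\cos\frac{\omega_b\tau}2+c\,\sin\frac{\omega_a\tau}2\sin\frac{\omega_b\tau}2 .
\end{equation}
Up to sign conventions, this is the EREEM response of Ref.~\cite{Oon2022}. Its magnitude is bounded by the envelope
\begin{equation}
\chi(\tau)=\sqrt{1-\sin^2\Phi\,\sin^2(\omega_a\tau/2)} .
\end{equation}
By Eq.~\eqref{eq:signal}, the contrast is complete for every nuclear state if and only if
\begin{equation}
\label{eq:goal}
U_1=\epsilon\,U_2,\qquad\epsilon=\pm1 .
\end{equation}
The signal is then $\epsilon\cos(\delta\tau-\varphi)$, that of a sensor with no nucleus. We call this exact cancellation.

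\section{Refocused Ramsey Protocol}
\label{sec:protocol}

We insert two $\pi$ pulses symmetrically about the middle of the sequence,
\begin{equation}
\label{eq:seq}
\tfrac\pi2\;-\;s\;-\;\pi\;-\;w\;-\;\pi\;-\;s\;-\;\tfrac\pi2 .
\end{equation}
The sensing time is $\tau=2s-w$ and the duration is $T=\tau+2w$, so the overhead is $2w$. Equation~\eqref{eq:goal} reads
\begin{equation}
\label{eq:braid}
V_a(s)V_b(w)V_a(s)=\epsilon\,V_b(s)V_a(w)V_b(s).
\end{equation}
Our main result is that this equation always has solutions with a short gap $w$, near any desired sensing time.

\medskip\noindent\textbf{Result 1 (exact cancellation).}
\textit{(i) If $c\le0$ or $r\le1/4$, every closed interval of delays $s\ge0$ of length $3T_b$ contains a solution of Eq.~\eqref{eq:braid} with $0\le w<T_b$.}

\textit{(ii) If $c>0$ and $1/4<r<1$, every such interval of length $23\pi/(\omega_b-\omega_a)$ contains a solution with $0\le w<5T_b$. If $r=1$, it suffices to take $w=0$ and $s$ a multiple of $T_b/2$.}
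\medskip

No expansion in the field strength or angle is involved. Under Eq.~\eqref{eq:lowfield}, both SQ transitions and the DQ transition belong to case (i) for all $B\le200$\,G, with $T_b\le0.34\us$ (Sec.~\ref{app:sens}).

The proof, in Secs.~\ref{app:theory} and \ref{app:exist}, also gives a way to find the delays. Define the angles $\alpha=\omega_as$, $\beta=\omega_bs$, $p=\omega_bw/2$ and $q=rp$, and the functions
\begin{equation}
\label{eq:XY}
\begin{aligned}
X(\alpha,p)&=\cos\alpha\cos p-c\sin\alpha\sin p,\\
Y(\alpha,p)&=\sin\alpha\cos p-c\,(1-\cos\alpha)\sin p .
\end{aligned}
\end{equation}
Equation~\eqref{eq:braid} is equivalent to the pair
\begin{align}
Y(\alpha,p)&=\epsilon\sin q,\label{eq:c1}\\
e^{i\beta}&=\frac{\epsilon X(\alpha,p)+i(\epsilon\sin p+c\sin q)}{\cos q+ic\sin q},\label{eq:c2}
\end{align}
whenever the denominator is nonzero. For a trial value of $s$ and $\epsilon=\sgn\sin\alpha$, Eq.~\eqref{eq:c1} has exactly one root $p\in(0,\pi)$, which fixes $w$. The right side of Eq.~\eqref{eq:c2} then has unit modulus, and $s$ is adjusted until the phases agree. Table~\ref{tab:examples} lists two solutions.

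The mechanism is simplest for SQ sensing, where $r\ll1$. As $r\to0$ at fixed $\alpha$, the conditions reduce to
\begin{equation}
\label{eq:limit}
\cot\frac{\omega_bw}2=c\,\tan\frac{\omega_as}2,\qquad \frac{T}{T_b}\in\mathbb Z .
\end{equation}
During the gap, the hyperfine field rotates the nucleus in arm 1 by about $\pi$. The slow precession in the second delay then undoes that in the first. Both arms end with a rotation about $\hat n_b$, and the second condition makes the two angles agree.

\begin{table}[t]
\caption{Solutions of Eqs.~\eqref{eq:c1} and \eqref{eq:c2}. The precession parameters are rounded values from Eq.~\eqref{eq:lowfield}, for a field $B$ at an angle $\theta$ to the NV axis.}
\label{tab:examples}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & SQ & DQ\\ \hline
Levels $(a,b)$ & $(0,+1)$ & $(-1,+1)$\\
$B$, $\theta$ & 100\,G, $10^\circ$ & 200\,G, $54.7^\circ$\\
$\omega_a/2\pi$ (MHz) & 0.1238 & 3.0508\\
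$\omega_b/2\pi$ (MHz) & 3.0733 & 3.1482\\
$\cos\Phi$ & 0.322 & $-0.911$\\
$s$ ($\mu$s) & 2.0491 & 1.2334\\
$w$ ($\mu$s) & 0.1249 & 0.0509\\
$\tau$ ($\mu$s) & 3.973 & 2.416\\
$\epsilon$ & $+1$ & $-1$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Limits on Pulse Number and Sensing Time}
\label{sec:limits}

We next ask whether a simpler or faster protocol exists.

\medskip\noindent\textbf{Result 2 (pulse number).}
\textit{If $\omega_a/\omega_b$ is irrational, no Ramsey sequence with fewer than two $\pi$ pulses achieves exact cancellation with $\tau\ne0$.}
\medskip

The proof is in Sec.~\ref{app:pulses}. To bound the time, we allow any control Hamiltonian $H_c(t)$ on the two electronic levels, including shaped pulses and continuous driving of unlimited amplitude.

\medskip\noindent\textbf{Result 3 (time cost).}
\textit{Suppose that at $\delta=0$ the propagator over a time $T$ is a product of an electronic and a nuclear unitary. For an unpolarized nucleus, any initial electronic state, and any electronic observable of unit norm, the signal obeys}
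\begin{equation}
\label{eq:bound}
\left|\frac{\partial\mathcal S}{\partial\delta}\right|_{\delta=0}\le T-\frac{4\,[1-\chi(T)^2]}{\Delta+\omega_a\sin\Phi}.
\end{equation}

A sensor with no nucleus attains the slope $T$, so the last term is sensing time that must be given up. Our sequence has slope $T-2w$. SQ modulation is deepest at $\Phi=\pi/2$ and $\omega_aT=\pi$. There, for $r\to0$, the unavoidable loss is $4/\omega_b$, while Eq.~\eqref{eq:limit} gives $2w=2\pi/\omega_b$. The two differ by a factor $\pi/2$. For the SQ example in Table~\ref{tab:examples}, the bound is $0.18\us$ and the actual loss is $0.25\us$.

The proof, in Sec.~\ref{app:time}, also shows why refocusing with a nuclear gate is slower. Any microwave sequence on these two levels that reverses the nuclear spin along $\hat n_b$ for both electronic inputs must last at least
\begin{equation}
\label{eq:gate}
T_\text{flip}=\frac{4}{\omega_a\sin\Phi}.
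\end{equation}
For the same example $T_\text{flip}=5.4\us$. This is more than twenty times our overhead, and longer than our entire sequence.

\section{Impact on Magnetometry}
\label{sec:impact}

We adopt the shot-noise model and parameters of Ref.~\cite{Oon2022}, with exponential dephasing, $T_2^*=5\us$ and a dead time $T_D=5\us$. Static inhomogeneous broadening enters Eq.~\eqref{eq:signal} in the same way as the signal, so the resulting decay depends on $\tau$ rather than $T$. The sensitivity of the refocused sequence is therefore
\begin{equation}
\label{eq:eta}
\eta\propto\frac{e^{\tau/T_2^*}\sqrt{\tau+2w+T_D}}{\tau}.
\end{equation}
Noise that the pulses do not refocus adds a factor $e^{2w/T_2}$, which is negligible for $T_2\gg w$. With $w=0$ and no modulation, the optimum $\eta_\text{opt}$ occurs at $\tau_\text{opt}=3.90\us$. For conventional Ramsey with EREEM, the sensitivity is worse by a factor of at least $1/\chi(\tau)$.

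Consider $B=100$\,G and $\theta=10^\circ$, one of the configurations analyzed in Ref.~\cite{Oon2022}. Conventional SQ Ramsey gives $\eta/\eta_\text{opt}>3$ at $\tau_\text{opt}$, and no better than 1.29 after $\tau$ is reoptimized. The sequence in Table~\ref{tab:examples} gives $\eta/\eta_\text{opt}=1.014$.

Result 1 also provides a guarantee that does not depend on a favorable field. For every configuration described by Eq.~\eqref{eq:lowfield} with $B\le200$\,G, some exact solution has
\begin{equation}
\label{eq:guarantee}
\eta/\eta_\text{opt}<1.09 .
\end{equation}
By comparison, reoptimized conventional Ramsey gives about 1.5 at $\Phi=\pi/2$ and $\omega_a=2\pi\times0.105$\,MHz. At fixed $T_D/T_2^*$, our penalty in case (i) vanishes as $O(T_b/T_2^*)$. The conventional envelope depends only on $\Phi$ and $\omega_a\tau$, so its worst case does not improve with longer $T_2^*$.

Contrast is lost only at second order in control errors (Sec.~\ref{app:errors}). In the SQ example, errors of $2\pi\times5$\,kHz in both $\vec h_a$ and $\vec h_b$ cost less than 1\%. Rectangular SQ $\pi$ pulses of Rabi frequency $\Omega$ cost at most $2.75(\Delta/\Omega)^2$, which is about 6\% at 20\,MHz and 1\% at 50\,MHz. Detuning-compensated pulses \cite{Cummins2003} reduce this to order $\Omega^{-4}$.

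\section{Double-quantum Ramsey}

Result 1 applies unchanged to the levels $m_s=\pm1$. The $\pi$ pulses are then dual-tone pulses that exchange $\ket{+1}$ and $\ket{-1}$ \cite{Mamin2014}. Neither arm occupies $\ket0$ during free evolution, so the DQ rejection of strain and temperature shifts is retained.

The residual modulation of conventional DQ Ramsey has two effects. The envelope falls to $|\cos\Phi|$ at its nodes, a loss of second order in $\pi-\Phi$. In addition, the traceless part of $V_b^\dagger V_a$ has a component perpendicular to $\hat n_b$ of magnitude $\sin\Phi\,|\sin(\omega_a\tau/2)|$. Through Eq.~\eqref{eq:signal}, nuclear polarization along this direction shifts the fringe phase at \emph{first} order, and so imitates a magnetic signal. Optical pumping can polarize $^{15}$N in tilted fields \cite{Burgler2023}, and $\sin\Phi$ is already 0.41 for the DQ example in Table~\ref{tab:examples}. The refocused sequence removes both effects, including at the higher fields where DQ suppression fails.

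The required gap is short. In the low-field limit $r\to1$, $c\to-1$, the solutions with $\epsilon=-1$ satisfy $\tan p=|\sin\alpha|/(2-\cos\alpha)\le1/\sqrt3$. Hence $w\le T_b/6\approx55$\,ns. Below 200\,G the DQ contrast is already high, and finite-pulse errors may outweigh the gain in sensitivity. The main benefit in that regime is a signal independent of the nuclear state.

\section{Conclusion}

We have shown that two $\pi$ pulses cancel Ramsey envelope modulation exactly for an electronic transition coupled to a spin-1/2 nucleus, for any conditional nuclear fields. The protocol needs no radio-frequency drive, nuclear polarization or adjustment of the bias field. Its pulse number is generically minimal, and its time cost is within a factor $\pi/2$ of a general bound at the deepest SQ modulation.

The cancellation is exact within Eq.~\eqref{eq:H} for instantaneous pulses, and has not been tested experimentally. It does not address the loss of optical contrast in strong transverse fields \cite{Tetienne2012}. Whether shaped pulses can attain Eq.~\eqref{eq:bound} remains open.

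\newpage
\onecolumngrid
\section*{Supplementary Material: Exact Cancellation of Ramsey Envelope Modulation in NV Diamond Magnetometry}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S-\Roman{section}}
\renewcommand{\theequation}{S.\arabic{equation}}

\section{Theoretical Details}
\label{app:theory}

This section derives the cancellation conditions of Sec.~\ref{sec:protocol}. For a real vector $\vec u$, write $\mathbf u=-2i\,\vec u\cdot\vec I$. These operators multiply as quaternions: $\mathbf u\mathbf v$ has scalar part $-\vec u\cdot\vec v$ and vector part $\vec u\times\vec v$. In this notation,
\begin{equation}
V_j(t)=\cos(\omega_jt/2)+\sin(\omega_jt/2)\,\mathbf n_j .
\end{equation}
Split $\nb=c\,\na+\mathbf n_\perp$. Since $\mathbf n_\perp$ anticommutes with $\na$, we have $V_a(s)\mathbf n_\perp V_a(s)=\mathbf n_\perp$. Also $V_a(s)\na V_a(s)=\na\cos\alpha-\sin\alpha$. It follows that
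\begin{equation}
\begin{aligned}
U_1&=V_a(s)V_b(w)V_a(s)=X(\alpha,p)+Y(\alpha,p)\,\na+\sin p\;\nb,\\
U_2&=V_b(s)V_a(w)V_b(s)=X(\beta,q)+\sin q\;\na+Y(\beta,q)\,\nb .
\end{aligned}
\end{equation}
The operators $1$, $\na$ and $\nb$ are linearly independent, so $U_1=\epsilon U_2$ is equivalent to
\begin{equation}
\label{eq:three}
Y(\alpha,p)=\epsilon\sin q,\qquad Y(\beta,q)=\epsilon\sin p,\qquad X(\beta,q)=\epsilon X(\alpha,p).
\end{equation}
Define $z(p)=\cos p+ic\sin p$. Direct expansion gives
\begin{equation}
\label{eq:identity}
X(\alpha,p)+i\,[Y(\alpha,p)+c\sin p]=e^{i\alpha}z(p).
\end{equation}
Applying this identity to $(\beta,q)$ combines the last two conditions in Eq.~\eqref{eq:three} into
\begin{equation}
\label{eq:N}
e^{i\beta}z(q)=N,\qquad N\equiv\epsilon X(\alpha,p)+i(\epsilon\sin p+c\sin q),
\end{equation}
which is Eq.~\eqref{eq:c2}. If the first condition holds, unitarity of $U_1$ gives $X(\alpha,p)^2+\sin^2q+\sin^2p+2\epsilon c\sin p\sin q=1$. Hence
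\begin{equation}
\label{eq:modulus}
|N|^2=1-\sin^2q+c^2\sin^2q=|z(q)|^2 ,
\end{equation}
and only the phase of Eq.~\eqref{eq:N} remains to be matched.

In the limit $q\to0$, the first condition becomes $\cot p=c\tan(\alpha/2)$, which implies $X(\alpha,p)=-\cos p$. Then $U_1=-V_b(-w)$ and $U_2=V_b(2s)$, which gives Eq.~\eqref{eq:limit}.

The entries of Table~\ref{tab:examples} can be checked by substitution. They give $U_1=U_2\approx-0.309+0.049\,\na+0.934\,\nb$ for SQ, and $U_1=-U_2\approx-0.368-0.469\,\na+0.482\,\nb$ for DQ.

\section{Existence of Exact Working Points}
\label{app:exist}

We now prove Result 1. Call $s$ a \emph{breakpoint} if $\alpha=\omega_as$ is a multiple of $\pi$, and call it even or odd according to that multiple. A \emph{cell} is an interval $[lT_b,(l+1)T_b]$ with $l$ a nonnegative integer.

\subsection{Case (i)}

\textit{Step 1: the gap is a continuous function of $s$.}
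Let $J$ be an open interval between consecutive breakpoints, and set $\epsilon=\sgn\sin\alpha$ on $J$. Define $\rho>0$ and $\vartheta\in(0,\pi)$ by
\begin{equation}
\rho\sin\vartheta=\epsilon\sin\alpha,\qquad\rho\cos\vartheta=\epsilon c\,(1-\cos\alpha).
\end{equation}
Equation~\eqref{eq:c1} becomes $\rho\sin(\vartheta-p)=\sin(rp)$. Any root in $(0,\pi)$ must lie in $(0,\vartheta)$. On that interval the ratio $\sin(\vartheta-p)/\sin(rp)$ runs from $+\infty$ to 0. Because $x\cot x$ decreases on $(0,\pi)$, we have $r\cot(rp)\ge\cot p$. The logarithmic derivative of the ratio therefore satisfies
\begin{equation}
-\cot(\vartheta-p)-r\cot(rp)\le-\frac{\sin\vartheta}{\sin p\,\sin(\vartheta-p)}<0 .
\end{equation}
There is thus a unique root $p(s)\in(0,\vartheta)$, and it is continuous on $J$ by the implicit function theorem. It corresponds to $0<w<T_b$.

\textit{Step 2: the required phase cannot wind.}
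We have $z(q)\neq0$. This is immediate if $c\ne0$, and if $c=0$ it follows from $q\le p<\vartheta=\pi/2$. By Eq.~\eqref{eq:modulus}, the equation $e^{i\beta_*}=N/z(q)$ defines a phase $\beta_*(s)$, for which $Y(\beta_*,q)=\epsilon\sin p\ne0$. Since $Y(0,q)=0$, this phase is never a multiple of $2\pi$. We may therefore take $\beta_*$ to be continuous on $J$ with values in $(0,2\pi)$. A solution of Eq.~\eqref{eq:braid} occurs wherever
\begin{equation}
G(s)\equiv\omega_bs-\beta_*(s)\in2\pi\mathbb Z .
\end{equation}

\textit{Step 3: a cell with no interior breakpoint contains a solution.}
If an endpoint of the cell is a breakpoint, take $s$ to be that endpoint and $w=0$. Then $U_1=\pm1$ and $U_2=1$. Otherwise the cell lies inside one interval $J$. By Step 2, $G<2\pi l$ at its left end and $G>2\pi l$ at its right end, so $G=2\pi l$ in between.

\textit{Step 4: additional solutions for $c\le0$.}
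Let $J_-$ be an interval running from an odd breakpoint to the next even one. On it $\epsilon=-1$ and $\vartheta\le\pi/2$, so $q\le p<\pi/2$. Equation~\eqref{eq:c1} reads
\begin{equation}
\sin q=|\sin\alpha|\cos p-|c|(1-\cos\alpha)\sin p\le|\sin\alpha| .
\end{equation}
Hence $p\to0$ at both ends of $J_-$, and $e^{i\beta_*}\to-\cos\alpha$ there. For $\beta\in[0,\pi]$ we have $Y(\beta,q)\ge0$, whereas $Y(\beta_*,q)=-\sin p<0$. Thus $\beta_*\in(\pi,2\pi)$ on $J_-$. It extends continuously to the value $2\pi$ at the left end and $\pi$ at the right end, with $w=0$ at both. This has two consequences.
\begin{enumerate}
\item[(a)] The function $G$ increases by $\pi/r+\pi\ge2\pi$ across $J_-$. The closure of every $J_-$ therefore contains a solution.
\item[(b)] Suppose a cell has an odd breakpoint $s_0$ in its interior, but no even one. Then $[s_0,(l+1)T_b]$ lies in the closure of an interval $J_-$. We have $G(s_0)=\omega_bs_0-2\pi<2\pi l$ and $G((l+1)T_b)>2\pi l$, so the cell contains a solution.
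\end{enumerate}

\textit{Step 5: spacing.}
Any window of length $3T_b$ contains two adjacent cells. If $r\le1/4$, breakpoints are separated by $T_b/2r\ge2T_b$. One of the two cells then has no interior breakpoint, and Step 3 applies. If $c\le0$ and $r\le1/2$, even breakpoints are separated by $T_b/r\ge2T_b$. One of the cells then has no interior even breakpoint, and Step 3 or 4(b) applies. If $c\le0$ and $r\ge1/2$, the window has length at least $3\pi/\omega_a$. It then contains the closure of some $J_-$, and Step 4(a) applies. This proves case (i).

\subsection{Case (ii)}

If $r=1$, $w=0$ and $s$ is a multiple of $T_b/2$, both propagators equal $\pm1$. Now let $c>0$ and $1/4<r<1$. We construct a closed loop of solutions of Eq.~\eqref{eq:three}, treating $\alpha$ and $\beta$ as independent, and then impose $\alpha/\omega_a=\beta/\omega_b$.

Choose $p_1\in\pi/2+\pi\mathbb Z$ such that $p_1\le\pi/r<p_2\equiv p_1+\pi$. Set $\epsilon=\sin p_1$ and
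\begin{equation}
\vec v(p)=\epsilon\sin(rp)\,\hat n_a+\sin p\;\hat n_b .
\end{equation}
Since $rp_1\in(0,\pi]$ and $rp_2\in(\pi,2\pi)$, we have $\epsilon\,\hat n_b\cdot\vec v\ge1$ at $p_1$ and $\epsilon\,\hat n_b\cdot\vec v\le-1$ at $p_2$. Wherever $\hat n_b\cdot\vec v=0$, we have $|\vec v|=|\sin q|\sin\Phi<1$. The sets
\begin{equation}
E_\pm=\{p\in[p_1,p_2]:\ |\vec v|\ge1,\ \pm\hat n_b\cdot\vec v\ge0\}
\end{equation}
are therefore compact, nonempty and disjoint. Take a closest pair $p_\pm\in E_\pm$. Then $|\vec v|<1$ between these points and $|\vec v|=1$ at them.

Form a loop by moving from $p_-$ to $p_+$ with $x=\sqrt{1-|\vec v|^2}$, and returning with $x=-\sqrt{1-|\vec v|^2}$. Along it, define $\alpha$ and $\beta$ continuously by
\begin{equation}
e^{i\alpha}z(p)=x+i\,\hat n_a\cdot\vec v,\qquad e^{i\beta}z(q)=\epsilon\,(x+i\,\hat n_b\cdot\vec v).
\end{equation}
The moduli on the two sides of each equation agree, as in Eq.~\eqref{eq:modulus}, and $z$ never vanishes because $c>0$. By Eq.~\eqref{eq:identity}, all three conditions in Eq.~\eqref{eq:three} hold, with $X(\alpha,p)=x$.

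The factors $z(p)$ and $z(q)$ retrace their paths and do not wind. The point $x+i\,\hat n_b\cdot\vec v$ moves from the negative to the positive imaginary axis through the right half-plane, and returns through the left. Thus $\beta$ gains $2\pi$ per loop. The point $x+i\,\hat n_a\cdot\vec v$ also stays in one half-plane on each leg, so $\alpha$ gains $2\pi\nu$ with $\nu\in\{0,\pm1\}$. Within one loop the argument of this point spans at most $2\pi$, and that of $z(p)$ at most $\pi$. Over $n$ loops, $\alpha$ therefore spans at most $(2n+1)\pi$.

For any integer $k$, put $s=(\alpha+2\pi k)/\omega_a$ along the path. The remaining condition is $\omega_bs-\beta\in2\pi\mathbb Z$. This quantity changes by $2\pi(\nu/r-1)$ per loop, and $|\nu/r-1|\ge1-r$. The condition is thus met within $n=\lceil1/(1-r)\rceil$ loops. By choice of $k$, the whole range of $s$ fits inside any window of length
\begin{equation}
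\frac{(2n+3)\pi}{\omega_a}<\frac{(7/r-5)\pi}{\omega_b-\omega_a}<\frac{23\pi}{\omega_b-\omega_a}.
\end{equation}
Finally, $0<w\le2p_2/\omega_b\le(1+1/r)T_b<5T_b$. This completes the proof of Result 1.

\section{Minimum Number of Pulses}
\label{app:pulses}

Consider one $\pi$ pulse between delays $t_1$ and $t_2$, so that $\tau=t_1-t_2$. Setting $t_2=0$ covers the case of no pulse. Exact cancellation requires
\begin{equation}
V_b(t_2)V_a(t_1)=\epsilon\,V_a(t_2)V_b(t_1).
\end{equation}
Let $a_j=\omega_at_j/2$ and $b_j=\omega_bt_j/2$. The components along $\hat n_a$, $\hat n_b$ and $\hat n_a\times\hat n_b$ give, respectively,
\begin{equation}
\cos b_2\sin a_1=\epsilon\sin a_2\cos b_1,\qquad
\sin b_2\cos a_1=\epsilon\cos a_2\sin b_1,\qquad
-\sin b_2\sin a_1=\epsilon\sin a_2\sin b_1 .
\end{equation}
Combining the third equation with each of the other two,
\begin{equation}
\sin a_1=\epsilon\,e^{i(b_1+b_2)}\sin a_2,\qquad \sin b_2=\epsilon\,e^{i(a_1+a_2)}\sin b_1 .
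\end{equation}
If $\sin a_1$ and $\sin b_2$ are both nonzero, both exponentials are real. Then $t_1+t_2>0$ is a multiple of both $2\pi/\omega_a$ and $2\pi/\omega_b$, which is impossible for irrational $r$.

If $\sin a_1=0$, then $\sin a_2=0$. Both $V_a$ factors equal $\pm1$, and hence $V_b(t_2)=\pm V_b(t_1)$. Now $\tau$ is a multiple of both periods, so $\tau=0$. The case $\sin b_2=0$ is the same with $a$ and $b$ exchanged. This proves Result 2.

\section{Minimum Loss of Sensing Time}
\label{app:time}

Let $U(t)$ be the propagator of $H+H_c(t)$ at $\delta=0$, and suppose $U(T)=V_e\otimes V_n$. Let $\mathcal R$ be the rotation of the nuclear Bloch vector produced by $V_n$.

\textit{Slope.}
Define the traceless electronic operator
\begin{equation}
K=\tfrac12\Tr_n\int_0^TU(t)^\dagger Z\,U(t)\,dt ,
\end{equation}
with eigenvalues $\pm k$, $k\ge0$, and eigenstates $\ket{\pm}$. For an observable $M$ and initial state $\rho_e\otimes\frac12$, first-order perturbation theory gives
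\begin{equation}
\frac{\partial\mathcal S}{\partial\delta}=\frac i2\Tr_e\big(\rho_e\,[K,V_e^\dagger MV_e]\big),\qquad\text{so}\qquad\left|\frac{\partial\mathcal S}{\partial\delta}\right|\le k .
\end{equation}
Write $k=T-2W$. Since $Z=1-2P_b=2P_a-1$, for an unpolarized nucleus we have
\begin{equation}
\label{eq:W}
W=\int_0^T\langle P_b\rangle_+\,dt=\int_0^T\langle P_a\rangle_-\,dt ,
\end{equation}
where the subscript labels the initial electronic state.

\textit{Nuclear motion.}
The control commutes with $\vec I$. The nuclear Bloch vector $\vec m=\langle2\vec I\rangle$ therefore obeys
\begin{equation}
\label{eq:bloch}
\dot{\vec m}=\vec h_a\times\langle2P_a\vec I\rangle+\vec h_b\times\langle2P_b\vec I\rangle
=\vec h_a\times\vec m+(\vec h_b-\vec h_a)\times\langle2P_b\vec I\rangle ,
\end{equation}
and $|\langle2P_j\vec I\rangle|\le\langle P_j\rangle$ in every state.

First start the electron in $\ket+$ and the nucleus along $\pm\hat n_b$, so that $\vec m(T)=\pm\mathcal R\hat n_b$. Let $\mathcal R_a$ be the rotation by $\omega_aT$ about $\hat n_a$. Integrating the second form of Eq.~\eqref{eq:bloch} in the frame rotating about $\hat n_a$ gives $|\mathcal R\hat n_b-\mathcal R_a\hat n_b|\le\Delta\int\langle P_b\rangle dt$. Averaging over the two nuclear orientations and using Eq.~\eqref{eq:W},
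\begin{equation}
\label{eq:arm1}
|\mathcal R\hat n_b-\mathcal R_a\hat n_b|\le\Delta W .
\end{equation}

Next start the electron in $\ket-$. The first form of Eq.~\eqref{eq:bloch} gives
\begin{equation}
\label{eq:rate}
|\hat n_b\cdot\dot{\vec m}|\le\omega_a\sin\Phi\,\langle P_a\rangle .
\end{equation}
Integrating and averaging over the same two orientations,
\begin{equation}
\label{eq:arm2}
1-\hat n_b\cdot\mathcal R\hat n_b\le W\omega_a\sin\Phi .
\end{equation}
Adding Eq.~\eqref{eq:arm2} to the $\hat n_b$ component of Eq.~\eqref{eq:arm1} yields
\begin{equation}
(\Delta+\omega_a\sin\Phi)\,W\ge1-\hat n_b\cdot\mathcal R_a\hat n_b=2\sin^2\Phi\,\sin^2(\omega_aT/2)=2\,[1-\chi(T)^2].
\end{equation}
Substituting into $k=T-2W$ proves Result 3.

\textit{Nuclear gates.}
Suppose instead that a sequence of duration $T$ reverses $\hat n_b\cdot\vec m$ for the four inputs $\ket{a\text{ or }b}\otimes\ket{\pm\hat n_b}$. Their average is the maximally mixed state, for which $\langle P_a\rangle=1/2$ at all times. Averaging the integral of Eq.~\eqref{eq:rate} gives $2\le\frac12T\omega_a\sin\Phi$, which is Eq.~\eqref{eq:gate}.

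\section{Sensitivity Guarantee}
\label{app:sens}

We first check that case (i) covers Eq.~\eqref{eq:lowfield} for $B\le200$\,G. Without loss of generality take $B_z\ge0$, and let $B_A=A_\parallel/|\gamma_n|\approx7020$\,G. In units of $|\gamma_n|$,
\begin{equation}
\vec h_0=(-15.52B_x,\,0,\,B_z),\qquad\vec h_{\pm1}=(9.26B_x,\,0,\,B_z\pm B_A).
\end{equation}
Then $\vec h_{+1}\cdot\vec h_{-1}<0$ and $\vec h_0\cdot\vec h_{-1}\le0$, so these two transitions have $c\le0$. For the third, $c>0$ requires $143.7B_x^2<B_z(B_z+B_A)$, and hence $|B_x|<101$\,G. In that case $|\vec h_0|<1590\,\mathrm G<B_A/4$, so $r<1/4$. For all three transitions $\omega_b\ge|\gamma_n|(B_A-200\,\mathrm G)$, which gives $T_b\le0.34\us$.

By Result 1, the window $s\in[s_0,s_0+3T_b]$ contains a solution with $\tau\in[2s_0-T_b,\,2s_0+6T_b]$. Every interval of sensing times of length $7T_b\le2.38\us$ therefore contains a working point. With times in $\mu$s, Eq.~\eqref{eq:eta} gives
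\begin{equation}
\ln\eta\le F(\tau)\equiv\tau/5+\tfrac12\ln(\tau+5.68)-\ln\tau ,
\end{equation}
in a normalization where $\ln\eta_\text{opt}=0.512$. The function $F$ is convex, with $F(2.85)<0.595$ and $F(5.23)<0.587$. A working point in $[2.85,5.23]$ thus has $\eta/\eta_\text{opt}<e^{0.084}<1.09$, which is Eq.~\eqref{eq:guarantee}. For general $T_2^*$, the same argument gives $\tau-\tau_\text{opt}=O(T_b)$ and $w<T_b$, and hence the scaling stated in Sec.~\ref{sec:impact}.

\section{Calibration and Pulse Errors}
\label{app:errors}

Both estimates below use the fact that two propagators differ in norm by at most the time integral of the norm of the difference of their Hamiltonians.

\textit{Calibration.}
Suppose the precession vectors are in error by $\delta\vec h_a$ and $\delta\vec h_b$. The two arms together spend a time $T$ in each level, so
\begin{equation}
\|\epsilon U_2^\dagger U_1-1\|\le\xi\equiv\tfrac12T\big(|\delta\vec h_a|+|\delta\vec h_b|\big).
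\end{equation}
For a unitary $V$ with $\|V-1\|\le\xi$, one has $\mathrm{Re}\Tr(\rho_nV)\ge1-\xi^2/2$. The contrast is therefore at least $1-\xi^2/2$ for every nuclear state. The signal field itself also perturbs $\vec h_m$ slightly. For an unpolarized nucleus this has no first-order effect, because $\Tr(U_2^\dagger U_1)$ is real and extremal at the working point.

\textit{Finite pulses.}
Replace each SQ $\pi$ pulse by a rectangular pulse of duration $\pi/\Omega\le w$, centered at the same time. In the frame of the control and at $\delta=0$, the Hamiltonian is
\begin{equation}
\tfrac12(\vec h_a+\vec h_b)\cdot\vec I+\tfrac12\widetilde Z(t)\otimes(\vec h_a-\vec h_b)\cdot\vec I .
\end{equation}
During a real pulse, $\widetilde Z(t)$ rotates uniformly through an angle $\phi$ from 0 to $\pi$. For an ideal pulse it changes sign at the midpoint. The two Hamiltonians differ in norm by $(\Delta/2)\sin(\phi/2)$ in the first half of the pulse, and symmetrically in the second. Summing over both pulses, the propagator error is at most
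\begin{equation}
\xi'=\frac{4}{\Omega}\int_0^{\pi/2}\frac\Delta2\sin\frac\phi2\,d\phi=(4-2\sqrt2)\,\frac\Delta\Omega .
\end{equation}
The ideal electronic state before readout is pure and independent of the nucleus. The probability of finding the orthogonal state is at most $\xi'^2$, so the contrast is at least $1-2\xi'^2>1-2.75(\Delta/\Omega)^2$. This bound excludes errors of the $\pi/2$ pulses, which conventional Ramsey shares.

A detuning-compensated $\pi$ pulse \cite{Cummins2003} has $\int\widetilde Z(t)\,dt=0$ over its duration, as does the ideal centered pulse. The term of order $\Delta/\Omega$ then cancels. The remaining propagator error is $O(\Delta\omega_b/\Omega^2)$, and the contrast loss is $O(\Omega^{-4})$, provided the longer pulses do not overlap.

\end{document}
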